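# A short proof of sharp Sobolev regularity for hyperbolic initial boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audiard proved that a noncharacteristic hyperbolic initial boundary value problem which is well posed in $L^2$ propagates $H^s$ regularity of compatible data, without loss, for every real $s\ge0$. We give a short proof. One lemma on averaged difference quotients gives all integer $s$. One substitution in the boundary datum, followed by standard interpolation, gives all other $s$, including the half-integers.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $Q=\Omega\times(0,\infty)$ and $\Sigma=\partial\Omega\times(0,\infty)$. We consider the system

$$
Lu:=\partial_tu-\mathcal Au=f\ \text{ in }Q,\qquad Bu=g\ \text{ on }\Sigma,\qquad u(0)=u_0,\tag{1}
$$

where $\mathcal A=\sum_{j=1}^dA_j(x,t)\partial_j$.

**Known results.** Regularity for zero initial data is classical [Ta, CP]. For integer $k$, Rauch and Massey [RM] obtained $H^k$ solutions from compatible data with $u_0,f\in H^k$ and $g\in H^{k+1/2}$. Results with $g\in H^k$ in one space dimension are in [IL]. The best general result is Audiard's [A, Theorem 1.3]: all three data may be taken in $H^s$, for any real $s\ge0$. His proof, the only one I know of at this strength, has four stages:

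1. Regularity for zero initial data is proved using Hörmander's two-parameter norms, with their mollifier characterization, commutator lemma and composition rules.
2. The data are approximated by smooth data satisfying additional compatibility conditions, and an approximate solution is subtracted.
3. For $0<s<1$, the interpolation spaces of compatible data are identified, using a normal form for $B$, a corner lifting theorem and reiteration.
4. For noninteger $s>1$, a further argument is split into three cases, with a limiting procedure at half-integers.

**What is new.** The theorem is Audiard's. The contribution here is a proof in two steps.

* Lemma 2 gains one derivative directly for the given solution, with its nonzero initial datum. Compatibility enters only through the $L^2$ estimate with weight $e^{-t/\varepsilon}$. This replaces stages 1 and 2.
* We write $g=G(u_0,f)+h$ with an explicit linear map $G$. The variables $(u_0,h,f)$ are uncoupled and range over a product of standard interpolation scales. This replaces stages 3 and 4, and half-integers need no separate argument.

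Both steps are carried out on a general domain. Beyond the hypotheses, we use only textbook properties of Sobolev spaces. We also make precise how the estimates depend on the weight $\gamma$ (Section 7).

**Credit.** The commutator identity is Friedrichs's [F]. The functional $K$ is Peetre's, and it plays the role of Hörmander's weakened norms [H, CP]. Controlling time differences by their size at $t=0$ is familiar from semigroup theory. Correcting the boundary datum in order to interpolate compatible data is used for parabolic problems in [LoM], away from the exceptional indices.

## 2. Statement

Coefficients and cutoffs are called *smooth* when they are bounded with all their derivatives. The matrices $A_j$ and $B$ are smooth, and $B$ is extended smoothly to $\overline Q$. Let $\nu$ be the inward unit normal. The hypotheses are those of [A], with the uniformity that is tacit there written out.

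**(H1)** There are finitely many boundary charts $\varphi_i(y',y_d)=\phi_i(y')+y_d\nu(\phi_i(y'))$, $i\ge1$, and all derivatives of positive order of $\varphi_i^{\pm1}$ are bounded. There are $\delta>0$ and a smooth partition of unity $(\psi_i)_{i\ge0}$ on $\overline\Omega$ such that $\psi_0$ vanishes within distance $\delta$ of $\partial\Omega$. For $i\ge1$, $\psi_i$ is supported in the $i$-th chart, at distance at least $\delta$ from its edge.

**(H2)** The matrix $\sum A_j\nu_j$ has a bounded inverse on $\Sigma$. After shrinking the charts in the normal direction, the coefficient of $\partial_{y_d}$ in $L$ then has a smooth inverse in each boundary chart.

**(H3)** For data in $L^2$, problem (1) has a unique strong solution. This means a limit, in every $C([0,T];L^2)$, of $C^\infty$ solutions whose data converge in $L^2$. For $\gamma\ge\gamma_0$ and $T>0$ it satisfies

$$
\begin{aligned}
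&\sup_{t\le T}e^{-\gamma t}\|u(t)\|_{L^2}+\|e^{-\gamma t}u\|_{L^2(\partial\Omega\times(0,T))}\\
&\qquad\le C_0\Big(\|u_0\|_{L^2}+\|e^{-\gamma t}g\|_{L^2(\partial\Omega\times(0,T))}+\gamma^{-1/2}\|e^{-\gamma t}f\|_{L^2(\Omega\times(0,T))}\Big).
\end{aligned}
$$

Write $s=k+\theta$ with $k\in\{0,1,2,\dots\}$ and $0\le\theta<1$. Put $H^s_\gamma=e^{\gamma t}H^s$, which contains $H^s$. The formal values of $\partial_t^ju$ and $\partial_t^j(Bu)$ at $t=0$ are given by

$$
u_{j+1}=\sum_{l=0}^j\binom jl(\partial_t^l\mathcal A)|_{t=0}\,u_{j-l}+\partial_t^jf|_{t=0},\qquad
b_j=\sum_{l=0}^j\binom jl(\partial_t^lB)|_{t=0}\,u_{j-l}.
$$

For $j\le k$, these are bounded linear functions of $(u_0,f)\in H^s(\Omega)\times H^s_\gamma(Q)$ with values in $H^{s-j}(\Omega)$.

For a function $b$ on $\Omega$, define $b^\flat(x,t)=b(x+t\nu(x))$ on $\Sigma_\delta=\partial\Omega\times(0,\delta)$. In a chart this just renames $y_d$ as $t$, so it preserves Sobolev regularity. Set

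$$
N_s=\big\|t^{-\theta}(\partial_t^kg-b_k^\flat)\big\|_{L^2(\Sigma_\delta)}.
$$

The data are *compatible at order $s$* if

$$
\partial_t^jg|_{t=0}=b_j|_{\partial\Omega}\tag{$\mathrm C_j$}
$$

for all integers $0\le j<s-\frac12$ and, when $\theta=\frac12$, also $N_s<\infty$. The last requirement is the weighted integrability in the $H^{1/2}_{00}$ condition of [A]. Changing the coefficients $\partial_t^lB$ by $O(t)$ does not affect it, so the choice of extension of $B$ is immaterial.

**Theorem 1.** *Assume (H1)–(H3) and let $s\ge0$. There is $\gamma_s$ such that the following holds for $\gamma\ge\gamma_s$. If $(u_0,g,f)\in H^s(\Omega)\times H^s_\gamma(\Sigma)\times H^s_\gamma(Q)$ is compatible at order $s$, then*

$$
u\in H^s_\gamma(Q)\cap\bigcap_{j=0}^kC^j([0,\infty);H^{s-j}(\Omega)),\qquad u|_\Sigma\in H^s_\gamma(\Sigma),
$$

*and*

$$
\begin{aligned}
&\sum_{j\le k}\sup_{t\ge0}\|e^{-\gamma t}\partial_t^ju(t)\|_{H^{s-j}(\Omega)}+\gamma^{1/2}\|e^{-\gamma t}u\|_{H^s(Q)}+\|e^{-\gamma t}u\|_{H^s(\Sigma)}\\
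&\qquad\le C\Big(\|u_0\|_{H^s(\Omega)}+\|e^{-\gamma t}g\|_{H^s(\Sigma)}+\gamma^{-1/2}\|e^{-\gamma t}f\|_{H^s(Q)}+N_s\Big).
\end{aligned}\tag{2}
$$

*The term $N_s$ can be omitted unless $\theta=\frac12$. The constant $C$ is independent of the data. It is also independent of $\gamma$ if each $H^r$ in (2) carries the usual parameter norm $\|\cdot\|_{H^r}+\gamma^r\|\cdot\|_{L^2}$.*

In particular $u\in H^s(\Omega\times(0,T))$ for all $T$. Inequality (2) combines the resolvent and semigroup estimates of [A].

## 3. Preliminaries

Let $\|w\|_{k,\gamma}=\sum_{|\beta|\le k}\|e^{-\gamma t}\partial^\beta w\|_{L^2(Q)}$, and let $|w|_{k,\gamma}$ be the analogous norm on $\Sigma$. We drop $k$ when $k=0$. In Sections 3–5 we take $\gamma\ge\max(1,2\gamma_0)$, and constants in $\lesssim$ do not depend on $\gamma$.

**The solution space.** By (H3),

$$
\begin{aligned}
E(w)&:=\sup_te^{-\gamma t}\|w(t)\|_{L^2}+\gamma^{1/2}\|w\|_\gamma+|w|_\gamma\\
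&\lesssim\|w(0)\|_{L^2}+|Bw|_\gamma+\gamma^{-1/2}\|Lw\|_\gamma=:\|w\|_{\mathcal S_\gamma}.
\end{aligned}\tag{3}
$$

To get the middle term of $E$, square (H3) with weight $\gamma/2$, multiply by $\gamma e^{-\gamma T}$ and integrate in $T$.

Let $\mathcal S_\gamma$ be the completion of $C_c^\infty(\overline Q)$ in this norm. By (3), each element gives a function $w\in L^2_\gamma(Q)\cap C([0,\infty);L^2)$ and a boundary value $w|_\Sigma\in L^2_\gamma(\Sigma)$. Green's formula and (H2) show that $w$ determines $w|_\Sigma$. Thus $\mathcal S_\gamma$ is a reflexive space of functions on which (3) holds. It contains $H^1_\gamma(Q)$ and increases with $\gamma$.

It also contains the strong solutions of (H3), as one sees by cutting off their $C^\infty$ approximations at large $|x|+t$. Since $L^2$ is dense in $L^2_\gamma$, problem (1) has a unique solution $u\in\mathcal S_\gamma$ for all data in $L^2\times L^2_\gamma\times L^2_\gamma$. This is the solution meant in Theorem 1.

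**Tangential derivatives.** In a chart $i\ge1$, call the variables $(y',t)$ *tangential*. For $i=0$, use the coordinates $(x,t)$ and call all of them tangential. We write $\partial_a$ for a tangential coordinate derivative. By (H2), in chart $i$ there is a matrix $M$, smooth with smooth inverse, such that

$$
ML=\partial_{y_d}+\sum_aA'_a\partial_a.\tag{4}
$$

For $i=0$, take $M=I$ and omit $\partial_{y_d}$.

Let $Z$ denote any of the finitely many scalar operators $w\mapsto\partial_a(\psi_iw)$. Let $Z^\alpha$ denote a product of $|\alpha|$ of them, the empty product being the identity. These operators also act on $\Sigma$, where $|h|_{k,\gamma}\simeq\sum_{|\alpha|\le k}|Z^\alpha h|_\gamma$.

Normal derivatives can be eliminated in the usual way. Every differential operator $P$ of order at most $k$ with smooth coefficients can be written

$$
P=\sum_{|\alpha|\le k}M_\alpha Z^\alpha+RL,\qquad M_\alpha\text{ smooth},\quad\operatorname{ord}R\le k-1.\tag{5}
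$$

For $k=1$, write $Pw=\sum_iP(\psi_iw)$ and use (4). For the inductive step, compose (5) on the left with a first order operator $P_1$ and apply the case $k=1$ to $P_1M_\alpha$. Then use $LZ^\alpha=Z^\alpha L+[L,Z^\alpha]$, where the commutator has order at most $k$.

## 4. Gaining one derivative

In the following lemma $W$ is a finite list of functions, and $L$ and $B$ act on each entry.

**Lemma 2.** *Let $\Gamma$ be a smooth matrix and let $\gamma$ be large enough, depending on $\Gamma$. Suppose that $W\in\mathcal S_\gamma$ satisfies*

$$
LW-\Gamma W\in H^1_\gamma(Q),\qquad BW|_\Sigma\in H^1_\gamma(\Sigma),\qquad W(0)\in H^1(\Omega),
$$

*and the corner condition $(BW|_\Sigma)|_{t=0}=(BW|_{t=0})|_{\partial\Omega}$. Then $ZW\in\mathcal S_\gamma$ and $(ZW)|_\Sigma=Z(W|_\Sigma)$ for every $Z$.*

*Proof.* Let $0<2\varepsilon<\min(\delta,1/\gamma)$. Constants in $\lesssim$ are independent of $\varepsilon$, $\gamma$ and $W$. Constants in $O(\cdot)$ may depend on $\gamma$ and $W$, but not on $\varepsilon$.

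**Step 1: short times.** We claim that

$$
\sup_{t\le\varepsilon}\|W(t)-W(0)\|_{L^2}=O(\varepsilon).\tag{6}
$$

Regard $W(0)$ as a time-independent element of $H^1_\gamma(Q)$, and put $V=W-W(0)\in\mathcal S_\gamma$. Then $V(0)=0$. The quantity $e^{-\gamma t}\|LV(t)\|_{L^2}$ is bounded, so $\|LV\|_{1/\varepsilon}=O(\varepsilon^{1/2})$.

The function $h=BV|_\Sigma$ has $\partial_th\in L^2_\gamma$, and $h|_{t=0}=0$ by the corner condition. Writing $h=\int_0^t\partial_th$ and using Young's inequality, we get

$$
|h|_{1/\varepsilon}\le\varepsilon|\partial_th|_{1/\varepsilon}=O(\varepsilon).
$$

Now (3), applied to $V$ with $1/\varepsilon$ in place of $\gamma$, gives (6).

**Step 2: averaged difference quotients.** On $L^2_\gamma(Q)$ define the norm

$$
K(w)=\inf\big\{\varepsilon^{-1}\|w'\|_\gamma+\|w''\|_{1,\gamma}:\ w=w'+w''\big\}.
$$

Clearly $K(w)\le\varepsilon^{-1}\|w\|_\gamma$ and $K(w)\le\|w\|_{1,\gamma}$. Also $K(Aw)\lesssim K(w)$ for a smooth matrix $A$.

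Work in chart $i$. Let $z$ range over the half-ball of tangential vectors with $|z|<1$ and positive time component. For a test function $\kappa$ on this half-ball and $w$ supported in $\operatorname{supp}\psi_i$, put

$$
\Delta_zw=\frac{w(\cdot+\varepsilon z)-w}{\varepsilon},\qquad D_\kappa w=\int\kappa(z)\,\Delta_zw\,dz.
$$

The translations are uniformly bounded on $L^2_\gamma$ because $\gamma\varepsilon\le1$. Estimating $\Delta_zw'$ by the triangle inequality and $\Delta_zw''$ by the mean value formula gives

$$
\|\Delta_zw\|_\gamma\lesssim K(w).\tag{7}
$$

For a smooth matrix $A$ we have

$$
\begin{aligned}
{}[D_\kappa,A]w&=\int\kappa\,(\Delta_zA)\,w(\cdot+\varepsilon z)\,dz,\\
[D_\kappa,A\partial_a]w&=-\int\partial_{z_a}(\kappa\,\Delta_zA)\,\Delta_zw\,dz.
\end{aligned}\tag{8}
$$

The first identity is the discrete product rule. The second follows from it by integration by parts, since $(\partial_aw)(\cdot+\varepsilon z)=\partial_{z_a}\Delta_zw$. Both $\Delta_zA$ and $\partial_{z_a}\Delta_zA$ are bounded uniformly in $\varepsilon$.

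Put $v=\psi_iW$. Since $D_\kappa$ commutes with $\partial_{y_d}$, (4) gives

$$
MLD_\kappa v=D_\kappa(MLv)-\sum_a[D_\kappa,A'_a\partial_a]v.\tag{9}
$$

For fixed $\varepsilon$, (3), (8) and (9) show that $W\mapsto D_\kappa(\psi_iW)$ is bounded on $C_c^\infty(\overline Q)$ in the $\mathcal S_\gamma$ norm. By density, $D_\kappa v\in\mathcal S_\gamma$ and these identities hold for our $W$.

We estimate the three data of $D_\kappa v$. For the source term use (7)–(9), for the boundary term the first identity in (8), and for the initial value (6):

$$
\|LD_\kappa v\|_\gamma\lesssim K(Lv)+K(v)\lesssim K(W)+O(1),\tag{10}
$$

$$
|BD_\kappa v|_\gamma\lesssim|Bv|_{1,\gamma}+|v|_\gamma=O(1),
$$

$$
\|(D_\kappa v)(0)\|_{L^2}\lesssim\|W(0)\|_{H^1}+\varepsilon^{-1}\sup_{t\le\varepsilon}\|W(t)-W(0)\|_{L^2}=O(1).
$$

In (10) we used that $Lv$ equals $(\psi_i\Gamma+[L,\psi_i])W$ plus an element of $H^1_\gamma$. By (3),

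$$
\gamma^{1/2}\|D_\kappa v\|_\gamma\lesssim\|D_\kappa v\|_{\mathcal S_\gamma}\lesssim\gamma^{-1/2}K(W)+O(1).\tag{11}
$$

**Step 3: absorption.** Fix a test function $\rho$ on the half-ball with $\int\rho=1$, and let $Jv=\int\rho(z)\,v(\cdot+\varepsilon z)\,dz$. Then

$$
v=-\varepsilon D_\rho v+Jv,\qquad\partial_aJv=-D_{\partial_a\rho}v.\tag{12}
$$

By (10) and $\varepsilon K(W)\le\|W\|_\gamma$, the function $LJv=Lv+\varepsilon LD_\rho v$ is $O(1)$ in $L^2_\gamma$. So (4) bounds the normal derivative of $Jv$ by its tangential derivatives, up to $O(1)$. Using the decomposition (12) in the definition of $K$, and then (11), we obtain

$$
K(v)\lesssim\|D_\rho v\|_\gamma+\sum_a\|D_{\partial_a\rho}v\|_\gamma+O(1)\lesssim\gamma^{-1}K(W)+O(1).
$$

Summing over $i$ gives $K(W)\lesssim\gamma^{-1}K(W)+O(1)$. Since $K(W)$ is finite, it follows for large $\gamma$ that $K(W)=O(1)$.

By (11) and (12), $\partial_aJv$ is therefore bounded in $\mathcal S_\gamma$ as $\varepsilon\to0$. It tends to $\partial_av$ in distributions, and its boundary value tends to $\partial_a(v|_\Sigma)$. Weak compactness in $\mathcal S_\gamma$ finishes the proof. ∎

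## 5. Integer regularity

**Proposition 3.** *The regularity assertions of Theorem 1 hold for $s=k$. Moreover, uniformly for large $\gamma$,*

$$
\begin{aligned}
&\sum_{j\le k}\sup_te^{-\gamma t}\|\partial_t^ju(t)\|_{H^{k-j}}+\gamma^{1/2}\|u\|_{k,\gamma}+|u|_{k,\gamma}\\
&\qquad\lesssim\sum_{j\le k}\|u_j\|_{H^{k-j}}+|g|_{k,\gamma}+\gamma^{-1/2}\|f\|_{k,\gamma}.
\end{aligned}\tag{13}
$$

*Proof.* We argue by induction, proving also that

$$
Z^\alpha u\in\mathcal S_\gamma\quad\text{and}\quad(Z^\alpha u)|_\Sigma=Z^\alpha(u|_\Sigma)\qquad\text{for }|\alpha|\le k.\tag{$\mathrm P_k$}
$$

Statement $(\mathrm P_0)$ holds by Section 3.

**$(\mathrm P_k)$ implies the proposition at order $k$.** First, $(\mathrm P_k)$ gives $u|_\Sigma\in H^k_\gamma$. By (5), each derivative of order $|\beta|\le k$ has the form

$$
\partial^\beta u=\sum_{|\alpha|\le k}M_\alpha Z^\alpha u+Rf,\qquad Rf\in H^1_\gamma(Q).\tag{14}
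$$

It therefore lies in $L^2_\gamma(Q)\cap C([0,\infty);L^2)$, which is the asserted regularity. Differentiating the equation in $t$ gives $\partial_t^ju(0)=u_j$ for $j\le k$.

Let $W=(Z^\alpha u)_{|\alpha|\le k}$. Each $Z^\alpha$ has the form $Y\partial_t^j$, where $Y$ is a time-independent tangential operator in $x$ of order at most $k-j$. Applying (5) to $[L,Z^\alpha]$, we find

$$
LW=\Gamma W+R'f,\qquad BZ^\alpha u=Z^\alpha g+[B,Z^\alpha]u\ \text{ on }\Sigma,\qquad(Z^\alpha u)(0)=Yu_j.\tag{15}
$$

Here $\Gamma$ is a smooth matrix and $R'$ has order at most $k$. The commutator $[B,Z^\alpha]$ is a combination, with smooth coefficients, of products of at most $k-1$ operators $Z$. By (3),

$$
E(W)\lesssim\sum_{j\le k}\|u_j\|_{H^{k-j}}+|g|_{k,\gamma}+\gamma^{-1/2}\|f\|_{k,\gamma}+|u|_{k-1,\gamma}+\gamma^{-1}E(W).
$$

The last term is absorbed. The preceding one, absent if $k=0$, is bounded by (13) at order $k-1$.

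To deduce (13), use (14) and the elementary inequality

$$
\sup_te^{-\gamma t}\|F(t)\|_{L^2}+\gamma^{1/2}\|F\|_\gamma\lesssim\|F(0)\|_{L^2}+\gamma^{-1/2}\|\partial_tF\|_\gamma
$$

with $F=Rf$. Here $\|F(0)\|_{L^2}\lesssim\sum_{j\le k}\|u_j\|_{H^{k-j}}$, by (14) at $t=0$.

**$(\mathrm P_k)$ implies $(\mathrm P_{k+1})$ for compatible data of order $k+1$.** We apply Lemma 2 to $W$. Its three regularity hypotheses follow from (15), because $u_j\in H^{k+1-j}$ and $u|_\Sigma\in H^k_\gamma$. For the corner condition, write

$$
BZ^\alpha u=Y\partial_t^j(Bu)+[B,Z^\alpha]u.
$$

The first term has boundary value $Y\partial_t^jg$ and initial value $Yb_j$. These agree at the corner by $(\mathrm C_j)$. The second term belongs to $C([0,\infty);H^1(\Omega))$, so its two values at the corner agree as well. Lemma 2 now gives $(\mathrm P_{k+1})$. ∎

For fixed $\gamma$, (13) gives (2) with $s=k$ and without $N_s$.

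## 6. Fractional regularity

Let $0<\theta<1$. Fix $\gamma$ so large that Proposition 3 holds at orders $k$ and $k+1$. In this section constants may depend on $\gamma$ and $s$.

Besides the usual extension and trace theorems, we use two classical facts ([LM, Chapter 1], [Tr, §§1.18, 2.10]). They transfer from the half-space through (H1).

* **Interpolation.** The spaces $H^r$, $r\ge0$, form a complex interpolation scale. So do the spaces
$$\widetilde H^r=\{h\in H^r(\partial\Omega\times\mathbb R):h=0\text{ for }t<0\},$$
with no exceptional index. The same then holds for $H^r_\gamma$ and $\widetilde H^r_\gamma=e^{\gamma t}\widetilde H^r$. Also $[L^2,tL^2]_\theta=t^\theta L^2$ on $\Sigma_\delta$.
* **Hardy's inequality.** We have $\|t^{-r}h\|_{L^2(\Sigma_\delta)}\lesssim\|h\|_{H^r(\Sigma_\delta)}$ if $0\le r<\frac12$, or if $\frac12<r\le1$ and $h|_{t=0}=0$.

For $\theta\ne\frac12$, Hardy's inequality bounds $N_s$ by the norms of the data, using $(\mathrm C_k)$ when $\theta>\frac12$. So $N_s<\infty$ for every $\theta$, and it suffices to prove (2) with $N_s$ included.

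**Step 1: a compatible boundary datum.** We construct a single linear map $(u_0,f)\mapsto G$ such that, for both $\sigma=k$ and $\sigma=k+1$,

$$
\|G\|_{H^\sigma(\Sigma)}\lesssim\|u_0\|_{H^\sigma}+\|f\|_{H^\sigma_\gamma},\qquad\partial_t^jG|_{t=0}=b_j|_{\partial\Omega}\quad(j<\sigma).\tag{16}
$$

Take $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$. If $k=0$, then $G=\chi(t)b_0^\flat$ satisfies (16).

If $k\ge1$, extend $u_0,\dots,u_k$ to $\mathbb R^d$ by a fixed extension operator. Define the standard lifting $U$ by its Fourier transform in $x$:

$$
\widehat U(\xi,t)=\chi(t\langle\xi\rangle)\sum_{j\le k}\frac{t^j}{j!}\widehat{u_j}(\xi),\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2}.
$$

Then $\partial_t^jU(0)=u_j$ for $j\le k$. Plancherel's theorem and the substitution $t\mapsto t/\langle\xi\rangle$ give

$$
\|U\|_{H^{\sigma+1/2}(\mathbb R^{d+1})}\lesssim\sum_{j\le k}\|u_j\|_{H^{\sigma-j}}.
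$$

Set $G=BU|_\Sigma$. Since $\sigma>0$, the trace theorem gives the bound in (16). For $j<\sigma$, the function $\partial_t^j(BU)$ lies in $H^{3/2}(Q)$ and has initial value $b_j$. Its two traces at the corner agree by density, which gives the identities in (16).

By (16) and Hardy's inequality with $r=1$, the map $(u_0,f)\mapsto\partial_t^kG-b_k^\flat$ is bounded into $L^2(\Sigma_\delta)$ for $\sigma=k$, and into $tL^2(\Sigma_\delta)$ for $\sigma=k+1$. Interpolating this map and $G$ itself yields

$$
\|G\|_{H^s(\Sigma)}+\big\|t^{-\theta}(\partial_t^kG-b_k^\flat)\big\|_{L^2(\Sigma_\delta)}\lesssim\|u_0\|_{H^s}+\|f\|_{H^s_\gamma}.\tag{17}
$$

**Step 2: the remainder extends by zero.** Let $h=g-G$, extended by zero to $t<0$. We claim that

$$
\begin{aligned}
\|h\|_{\widetilde H^s_\gamma}&\lesssim\|h\|_{H^s_\gamma(\Sigma)}+\|t^{-\theta}\partial_t^kh\|_{L^2(\Sigma_\delta)}\\
&\lesssim\|u_0\|_{H^s}+\|g\|_{H^s_\gamma}+\|f\|_{H^s_\gamma}+N_s.
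\end{aligned}\tag{18}
$$

The second inequality follows from (17) and the definition of $N_s$.

For the first, recall that $H^s=L^2_tH^s_x\cap H^s_tL^2_x$, so only regularity in time across $t=0$ is at issue. By $(\mathrm C_j)$ and (16), $\partial_t^jh$ vanishes at $t=0^+$ for $j<k$. Hence $\partial_t^k$ commutes with the extension by zero. In the Gagliardo integral

$$
\iint_{(-\delta,\delta)^2}\frac{\|\partial_t^kh(t)-\partial_t^kh(t')\|^2_{L^2(\partial\Omega)}}{|t-t'|^{1+2\theta}}\,dt\,dt',
$$

pairs of positive times are controlled by $\|h\|^2_{H^s_\gamma(\Sigma)}$. Pairs of opposite signs contribute at most $\theta^{-1}\|t^{-\theta}\partial_t^kh\|^2_{L^2(\Sigma_\delta)}$, by integration in the negative variable. This proves (18).

**Step 3: interpolation.** Put

$$
X^\sigma=H^\sigma(\Omega)\times\widetilde H^\sigma_\gamma\times H^\sigma_\gamma(Q),\qquad\text{so that }[X^k,X^{k+1}]_\theta=X^s.
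$$

Consider the linear map sending $(u_0,h,f)$ to the solution $u$ with data $(u_0,\,G(u_0,f)+h,\,f)$. For $\sigma=k$ and $\sigma=k+1$, these data are compatible at order $\sigma$ whenever $(u_0,h,f)\in X^\sigma$, by (16). Proposition 3 shows that

$$
u\in H^\sigma_\gamma(Q),\qquad u|_\Sigma\in H^\sigma_\gamma(\Sigma),\qquad e^{-\gamma t}\partial_t^ju(t)\in H^{\sigma-j}(\Omega)\quad(j\le k)
$$

are bounded linear functions of $(u_0,h,f)\in X^\sigma$, uniformly in $t\ge0$. By interpolation the same holds for $\sigma=s$.

Since $X^{k+1}$ is dense in $X^s$ and the bound is uniform in $t$, each $\partial_t^ju$ is continuous with values in $H^{s-j}$. Together with (18), this proves the regularity assertions of Theorem 1 and estimate (2) for each large $\gamma$.

## 7. Dependence on $\gamma$

The last assertion of Theorem 1 follows by scaling. With fractional norms computed in the charts, all constants above depend on the problem only through the dimensions, the constants in (H1)–(H3), and bounds on the coefficients and their derivatives.

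For $\lambda\ge1$, the function $u(\cdot/\lambda)$ solves a problem on $\lambda\Omega$ with coefficients $A_j(\cdot/\lambda)$, $B(\cdot/\lambda)$ and data

$$
u_0(\cdot/\lambda),\qquad g(\cdot/\lambda),\qquad\lambda^{-1}f(\cdot/\lambda).
$$

With charts $\lambda\varphi_i(\cdot/\lambda)$ and cutoffs $\psi_i(\cdot/\lambda)$, this problem satisfies the hypotheses with the same constants. In particular, (H3) for it with weight $\gamma$ is the original (H3) with weight $\lambda\gamma$.

Apply (2) to the dilated problem with the fixed weight $\gamma_s$, where $\lambda=\gamma/\gamma_s$. In dimension $n$,

$$
\|w(\cdot/\lambda)\|_{H^r}\simeq\lambda^{n/2-r}\big(\|w\|_{H^r}+\lambda^r\|w\|_{L^2}\big)
$$

uniformly in $\lambda\ge1$. The dilated $N_s$ is at most $\lambda^{d/2-s}N_s$. Dividing by $\lambda^{d/2-s}$ gives (2) in the parameter norms, with $C$ independent of $\gamma\ge\gamma_s$. This completes the proof of Theorem 1. ∎

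**Remark.** The resolvent estimate [A, (1.7)] is written in the norms $\|\cdot\|_{k,\gamma}$ and their interpolates. For each fixed $\gamma$ these are equivalent to the norms in (2), so Theorem 1 gives that estimate for every large $\gamma$.

In those norms its constant cannot be independent of $\gamma$ in general. Take $u=t\chi(t)\phi(x)$ with $0\ne\phi\in C_c^\infty(\Omega)$. Then $u_0=0$, $g=0$ and $f=Lu$ are compatible at every order. For $k\ge1$ and $\gamma\to\infty$,

$$
\gamma\|u\|_{k,\gamma}^2\ge\gamma\|\partial_tu\|_\gamma^2\to\tfrac12\|\phi\|_{L^2}^2,\qquad\text{whereas}\qquad\gamma^{-1}\|f\|_{k,\gamma}^2=O(\gamma^{-2}).
$$

Two uniform versions do hold. One is (2) in the parameter norms, for all $s$. The other is (13), for integers, which keeps the norms of [A] and replaces $\|u_0\|_{H^k}$ by $\sum_j\|u_j\|_{H^{k-j}}$.
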